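\documentclass[10pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\inv}{\mathrm{inv}}
\newcommand{\maj}{\mathrm{maj}}
\newcommand{\comaj}{\mathrm{comaj}}
\newcommand{\iDes}{\mathrm{iDes}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\SYT}{\mathrm{SYT}}
\newcommand{\SSt}{\mathrm{SS}}
\newcommand{\wt}{\mathrm{wt}}

\begin{document}

\title[Macdonald polynomials with second part at most two]{A short proof of the Schur expansion of Macdonald polynomials with second part at most two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  For partitions with second part at most two, Assaf expressed the Schur coefficients of the Macdonald polynomial as sums of Haglund's weights over the images of super-standard permutations under an explicit bijection. We give a short proof of this expansion, with a bijection that rearranges only the bottom row and with exponents in closed form. For hooks we recover Assaf's formula verbatim. Beyond hooks a change of bijection is necessary: we show by example that the original one produces a wrong coefficient, and that the original maps do not respect generalized dual equivalence.
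\end{abstract}

\maketitle

%
\section{Introduction}
%

Write the Schur expansion of the transformed Macdonald polynomial \cite{Mac88} as
\[
  \widetilde{H}_{\mu}(X;q,t) = \sum_{\lambda} \widetilde{K}_{\lambda,\mu}(q,t)\, s_{\lambda}(X).
\]
Haiman \cite{Hai01} showed by geometric means that $\widetilde{K}_{\lambda,\mu}(q,t)\in\mathbb{N}[q,t]$. Haglund's formula \cite{Hag04,HHL05} presents $\widetilde{H}_{\mu}$ as a sum over permutations weighted by two statistics $\inv_\mu$ and $\maj_\mu$, and one would like to read the Schur coefficients from it.

Rules for hooks and for two columns go back to Stembridge \cite{Ste94} and Fishel \cite{Fis95}. For two columns it suffices to restrict Haglund's formula to Yamanouchi words \cite[\S 9]{HHL05}. Roberts \cite{Rob14} and Loehr \cite{Loe17,Loe23} proved the same for $\mu_1\le 3$ and $\mu_2\le 2$, and Blasiak \cite{Bla16} treated three columns. Assaf \cite{Ass17} gave a formula for all $\mu$ with $\mu_2\le 2$, with no bound on $\mu_1$. Recently Gu, Guo, Qiu and Zhang \cite{GGQZ26} and Jiang, Jing and Liu \cite{JJL26} have given tableau formulas for every $\mu$. Their arguments are much longer, and their weights come from global procedures on the set of fillings. We do not use them.

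The subject of this note is Assaf's theorem: for $\mu_2\le 2$ there is an explicit bijection $\varphi$ on permutations, preserving inverse descent sets, for which
\begin{equation}\label{e:main}
  \widetilde{K}_{\lambda,\mu}(q,t) = \sum_{u \in \SSt(\lambda)} q^{\inv_{\mu}(\varphi(u))}\, t^{\maj_{\mu}(\varphi(u))},
\end{equation}
where $\SSt(\lambda)$ is the set of super-standard permutations of weight $\lambda$. The argument in \cite{Ass17} builds $\mu$ from a single column, first the bottom row and then each row of length two, and follows generalized dual equivalence classes through every intermediate shape.

We instead apply Foata's recursion once, to the bottom row, offset so that the first two entries stay in place. The rows above do not notice the change, and Haglund's statistics become functions of comparisons between letters at most two positions apart. For such statistics the Schur expansion follows by counting the fibres of Robinson--Schensted insertion. There is no induction on shapes, no bijection for the rows of length two, and no question of connectivity of generalized classes. Each of the two ingredients is known in some form, and we credit and prove both below. Our contribution is this way of combining them.

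Theorem~\ref{thm:main} proves \eqref{e:main} for all $\mu_2\le 2$. For hooks it covers Assaf's own bijection. For $\mu_2=2$ our bijection is different, and some change is unavoidable, since the one in \cite{Ass17} fails for $\mu=(4,2)$. In \cite{Ass17} the formula is deduced from two theorems stating that the maps used there respect generalized dual equivalence. Both have counterexamples. We prove a substitute, Corollary~\ref{cor:classes}, in which the generalized classes are replaced by the level sets of Haglund's statistics. We neither prove nor disprove the further conclusion of \cite{Ass17} that each single generalized class is Schur positive when $\mu_2\le2$. All references to \cite{Ass17} are to the arXiv text of March 2017; we have not compared it with the journal version.

Section~\ref{sec:mac} fixes notation. Section~\ref{sec:deg} contains the fibre count, and Section~\ref{sec:foata} contains the bijection and the proof of \eqref{e:main}. The counterexamples are in Section~\ref{sec:fold}, on which nothing else depends.

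%
\section{Macdonald polynomials}
%
\label{sec:mac}

Unless stated otherwise, a \emph{word} is a sequence of distinct positive integers. We write $|v|$ for the length of $v$ and $\inv(v)$ for its number of inversions. The symbol $[A]$ is $1$ if $A$ holds and $0$ otherwise. For a permutation $w\in\mathfrak{S}_n$, regarded as a word, $\iDes(w)$ is the set of $i$ such that $i+1$ precedes $i$.

Diagrams are drawn with the longest row at the bottom. Their cells are numbered $1,\ldots,n$ in reading order, row by row from the top and from left to right in each row. A permutation $w$ fills a diagram by placing $w_p$ in cell $p$, and a standard Young tableau is identified with its reading word. By Gessel \cite{Ges84},
\begin{equation}\label{e:schur}
  s_\lambda=\sum_{T\in\SYT(\lambda)}F_{\iDes(T)},
  \qquad\text{where}\quad
  F_D=\sum_{\substack{i_1\le\cdots\le i_n\\ i_j<i_{j+1}\text{ for }j\in D}}x_{i_1}\cdots x_{i_n}.
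\end{equation}

Cells $p<r$ of $\mu$ \emph{attack} if they share a row, or if $r$ is one row below $p$ and strictly to its left. The \emph{arm} of a cell counts the cells to its right, and the \emph{leg} counts the cells above it.

\begin{definition}[\cite{Hag04}]
  Let $\Des_\mu(w)$ be the set of cells whose entry exceeds the entry directly below. Put
  \begin{align*}
    \maj_\mu(w)&=\sum_{p\in\Des_\mu(w)}(\mathrm{leg}(p)+1),\\
    \inv_\mu(w)&=\sum_{p<r\text{ attacking}}[w_p>w_r]-\sum_{p\in\Des_\mu(w)}\mathrm{arm}(p),
  \end{align*}
  and $\wt_\mu(w)=q^{\inv_\mu(w)}t^{\maj_\mu(w)}$.
\end{definition}

For example, $w=451623$ fills $\mu=(4,2)$ as
\[
  \begin{array}{cccc} 4&5\\ 1&6&2&3 \end{array}
\]
The only descent is the cell containing $4$, and the inverted attacking pairs have entries $(5,1)$, $(6,2)$, $(6,3)$. Hence $\wt_\mu(w)=q^2t$.

The only fact we need about Macdonald polynomials is the theorem of Haglund, Haiman and Loehr \cite{HHL05} that
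\begin{equation}\label{e:HHL}
  \widetilde{H}_\mu(X;q,t)=\sum_{w\in\mathfrak{S}_n}\wt_\mu(w)\,F_{\iDes(w)}.
\end{equation}

%
\section{Dual equivalence and insertion}
%
\label{sec:deg}

\begin{definition}[\cite{Hai92,Ass15}]
  For $1<i<n$, the involutions $d_i$ and $\widetilde d_i$ of $\mathfrak{S}_n$ rearrange the letters $i-1,i,i+1$ within the three positions they occupy. Abbreviate these letters to $1,2,3$. Both maps fix the patterns $123$ and $321$, and
  \[
    d_i:\ 213\leftrightarrow 312,\quad 132\leftrightarrow 231,
    \qquad\qquad
    \widetilde d_i:\ 213\leftrightarrow 132,\quad 231\leftrightarrow 312 .
  \]
  The orbits under the $d_i$ are the \emph{dual equivalence classes}.
\end{definition}

A sequence with $\lambda_j$ copies of each $j$ is \emph{Yamanouchi} if, for all $j$, every suffix contains at least as many copies of $j$ as of $j+1$. To standardize it, number its $1$'s from left to right, then continue with its $2$'s, and so on. The permutations so obtained form the set $\SSt(\lambda)$ of \emph{super-standard} permutations of \cite{Ass17}. For example, $221211$ gives $451623\in\SSt(3,3)$.

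Let $P(w)$ and $Q(w)$ be the Robinson--Schensted insertion and recording tableaux. Let $U_\lambda$ be the tableau of shape $\lambda$ whose rows, from the bottom up, are filled with $1,\ldots,n$ in order. We use three classical facts.
\begin{enumerate}
\item[(R1)] We have $\iDes(P(w))=\iDes(w)$. For $x<y<z$, the Knuth moves $xzy\leftrightarrow zxy$ and $yxz\leftrightarrow yzx$ on three consecutive positions leave $P(w)$ unchanged \cite[\S 7.23 and Appendix 1]{Sta99}.
\item[(R2)] We have $P(d_iw)=d_iP(w)$ and $Q(d_iw)=Q(w)$, and $\SYT(\lambda)$ is a single dual equivalence class \cite[\S 2]{Hai92}.
\item[(R3)] We have $w\in\SSt(\lambda)$ if and only if $P(w)=U_\lambda$. This is the standardized form of the description of Yamanouchi words in \cite[\S 5.2]{Ful97}.
\end{enumerate}

For the rest of this section, fix an integer $c$ with $0\le c\le n$.

\begin{definition}
  The \emph{$c$-profile} of $w\in\mathfrak{S}_n$ consists of the numbers
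  \[
    [w_p>w_{p+1}]\ \text{ for }p\le c,\qquad
    [w_p>w_{p+2}]\ \text{ for }p>c,\qquad
    \sum_{p>c}[w_p>w_{p+1}],
  \]
  where all subscripts lie in $\{1,\ldots,n\}$. Set $E_i(w)=\widetilde d_i(w)$ if the letters $i-1,i,i+1$ occupy three consecutive positions, all greater than $c$. Set $E_i(w)=d_i(w)$ otherwise.
\end{definition}

Neither map changes the set of three positions, so $E_i$ is an involution. It is an instance of Assaf's involutions for LLT polynomials \cite{Ass15}.

\begin{lemma}\label{lem:E}
  The involution $E_i$ preserves the $c$-profile, and $P(E_iw)=d_iP(w)$.
\end{lemma}

\begin{proof}
  If the pattern of $i-1,i,i+1$ is $123$ or $321$, then $E_iw=w=d_iw$ and (R2) applies. Assume it is not. A comparison between two positions can change only if both hold letters from $\{i-1,i,i+1\}$.

  Suppose $E_i$ acts as $d_i$. Only the comparison between the outer two positions changes. These are at distance at least three, or are $p$ and $p+2$ with $p\le c$, so the profile does not involve this comparison. The second claim is (R2).

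  Suppose $E_i$ acts as $\widetilde d_i$, on positions $p,p+1,p+2$ with $p>c$. The outer comparison is unchanged, and exactly one of the two adjacent pairs is a descent both before and after. So the profile is preserved. In these three positions, $d_iw$ and $\widetilde d_iw$ show the two patterns $132$ and $312$, or the two patterns $213$ and $231$. They therefore differ by a Knuth move, and $P(\widetilde d_iw)=P(d_iw)=d_iP(w)$.
\end{proof}

\begin{theorem}\label{thm:fibres}
  If $S\subseteq\mathfrak{S}_n$ is closed under all the $E_i$, then
  \[
    \sum_{w\in S}F_{\iDes(w)}=\sum_\lambda \#\bigl(S\cap\SSt(\lambda)\bigr)\,s_\lambda .
  \]
  In particular, this holds for the set of permutations with a given $c$-profile.
\end{theorem}

\begin{proof}
  Let $N_T$ be the number of $w\in S$ with $P(w)=T$. By (R1), the left side is $\sum_T N_TF_{\iDes(T)}$. Lemma~\ref{lem:E} gives $N_T=N_{d_iT}$. By (R2) and (R3), it follows that $N_T=N_{U_\lambda}=\#(S\cap\SSt(\lambda))$ for every $T\in\SYT(\lambda)$. Now apply \eqref{e:schur}.
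\end{proof}

For example, take $n=4$ and $c=0$. The permutations with one descent, $w_1<w_3$ and $w_2<w_4$ are
\[
  2134\stackrel{E_2}{\longleftrightarrow}1324\stackrel{E_3}{\longleftrightarrow}1243 .
\]
Only the last is super-standard, and their generating function is $s_{(3,1)}$.

Theorem~\ref{thm:fibres} is a form of Roberts's rule for LLT polynomials of diameter at most three \cite{Rob14}. The idea of comparing the involutions through insertion should be credited to that work and to \cite[\S 9]{HHL05}. Roberts shows that each orbit contributes a single Schur function. Counting fibres lets us do without this.

%
\section{Foata's bijection and the bottom row}
%
\label{sec:foata}

Let $u$ be a nonempty word and $x$ a letter not in $u$. Call a letter of $u$ a \emph{leader} if its value is on the same side of $x$ as $u_1$. To form $\gamma_x(u)$, cut $u$ before each leader and move each leader to the end of its block. For example, $\gamma_3(142)=412$, the blocks being $14$ and $2$. This is the basic step of Foata's bijection, and its properties are classical \cite{Foa68,FS78}.

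\begin{lemma}\label{lem:gamma}
  The map $\gamma_x$ permutes the rearrangements of $u$. It changes the relative order of two letters only if $x$ lies between them in value. Moreover,
  \[
    \inv(x\,\gamma_x(u))=\inv(u)+|u|\,[x>u_1].
  \]
\end{lemma}

\begin{proof}
  The last letter of $\gamma_x(u)$ is a leader. This identifies all the leaders, and cutting after each of them recovers the blocks, so $\gamma_x$ is invertible. Each non-leader is passed by exactly one leader, and no other pair changes order.

  Let $\ell$ be the number of letters of $u$ smaller than $x$. If $u_1>x$, these are the non-leaders, and $\gamma_x$ removes $\ell$ inversions. If $u_1<x$, the non-leaders are the other $|u|-\ell$ letters, and $\gamma_x$ creates $|u|-\ell$ inversions. In both cases, prefixing $x$ adds $\ell$.
\end{proof}

\begin{definition}
  Let $k\ge1$. Set $\Phi_k(v)=v$ if $|v|\le k$. Otherwise write $v=xv'$ with $x$ a letter, factor $\Phi_k(v')=yu$ with $|y|=k-1$, and set
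  \[
    \Phi_k(v)=x\,y\,\gamma_x(u).
  \]
  For $v$ of length $m$, set
  \[
    \comaj_k(v)=\sum_{0<r-p<k}[v_p>v_r]+\sum_{p=1}^{m-k}(m-k+1-p)\,[v_p>v_{p+k}].
  \]
\end{definition}

Up to reversing positions and values, $\Phi_1$ is Foata's bijection, and $\comaj_k$ is the statistic of Kadell \cite{Kad85} that Assaf \cite{Ass08} calls the $k$-major index. Both of those papers relate it to $\inv$ by bijections of Foata's type, and we claim no novelty for the next lemma.

\begin{lemma}\label{lem:Phi}
  The map $\Phi_k$ permutes the rearrangements of any word. It fixes the first $k$ letters, preserves the relative order of any two letters $j$ and $j+1$, and satisfies $\inv(\Phi_k(v))=\comaj_k(v)$.
\end{lemma}

\begin{proof}
  We use induction on $m=|v|$, the case $m\le k$ being clear. All claims but the last follow at once from the recursion and Lemma~\ref{lem:gamma}. Since $\Phi_k$ fixes the first $k$ letters of $v'$, we have $y=v_2\cdots v_k$ and $u_1=v_{k+1}$. Rearranging $u$ does not affect the inversions between $y$ and $u$, so Lemma~\ref{lem:gamma} gives
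  \[
    \inv(x\,y\,\gamma_x(u))-\inv(yu)=\sum_{r=2}^{k}[v_1>v_r]+(m-k)\,[v_1>v_{k+1}].
  \]
  The right side consists of the terms of $\comaj_k(v)$ with $p=1$. The remaining terms add up to $\comaj_k(v')=\inv(yu)$.
\end{proof}

For example, $\Phi_2(35142)=35412$ has $7$ inversions, and $\comaj_2(35142)=2+3+2$.

We now prove the main result. The choice $k=2$ covers all partitions with $\mu_2\le2$ at once. The choice $k=1$ is exactly the hook formula of \cite[Corollary 4.5]{Ass17}.

\begin{theorem}\label{thm:main}
  Let $k\in\{1,2\}$ and let $\mu$ be a partition of $n$ with $\mu_2\le k$. Let $\varphi$ apply $\Phi_k$ to the last $\mu_1$ letters of a permutation and leave the other letters in place. Then $\varphi$ is a bijection of $\mathfrak{S}_n$ that preserves $\iDes$, and
  \[
    \widetilde{H}_{\mu}(X;q,t) = \sum_{\lambda} \Bigl( \sum_{u \in \SSt(\lambda)} q^{\inv_{\mu}(\varphi(u))}\, t^{\maj_{\mu}(\varphi(u))} \Bigr) s_{\lambda}(X).
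  \]
\end{theorem}

\begin{proof}
  The first claim follows from Lemma~\ref{lem:Phi}, and it turns \eqref{e:HHL} into
  \[
    \widetilde{H}_\mu=\sum_{w\in\mathfrak{S}_n}\wt_\mu(\varphi(w))\,F_{\iDes(w)}.
  \]
  It suffices to find $c$ such that the $c$-profile of $w$ determines $\Des_\mu(\varphi(w))$ and $\inv_\mu(\varphi(w))$. We can then group the terms by profile and apply Theorem~\ref{thm:fibres} to each group.

  Let $v$ be the bottom row of $w$. Haglund's statistics compare the entries above the bottom row only with one another and with the first $\mu_2$ entries of $v$. None of these is moved by $\varphi$. Hence
  \begin{equation}\label{e:transport}
    \Des_\mu(\varphi(w))=\Des_\mu(w),\qquad
    \inv_\mu(\varphi(w))=\inv_\mu(w)-\inv(v)+\comaj_k(v).
  \end{equation}
  Write $\mu=(\mu_1,2^b,1^a)$. The cell below $p$ is $p+1$ if $p\le a$, and it is $p+2$ if $a<p\le a+2b$. The attacking pairs not contained in the bottom row are the pairs $(p,p+1)$ with $a<p\le a+2b$. Above the bottom row, the cells $a+2j-1$ for $1\le j\le b$ have arm $1$ and the others have arm $0$.

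  If $k=2$, take $c=a$. The profile determines $\Des_\mu(w)$, and \eqref{e:transport} reads
  \begin{equation}\label{e:closed}
  \begin{split}
    \inv_\mu(\varphi(w))={}&\sum_{p=a+1}^{n-1}[w_p>w_{p+1}]
      +\sum_{p=a+2b+1}^{n-2}(n-1-p)\,[w_p>w_{p+2}]\\
      &-\sum_{j=1}^{b}[w_{a+2j-1}>w_{a+2j+1}],
  \end{split}
  \end{equation}
  which is also determined by the profile.

  If $k=1$, take $c=n$. Here $b=0$, so $\Des_\mu(w)$ and $\inv_\mu(\varphi(w))=\comaj_1(v)$ involve only comparisons of adjacent letters. The $n$-profile records all of these.
\end{proof}

To use the formula with $k=2$ one need not compute $\varphi$: the exponent of $t$ is $\maj_\mu(u)$, and the exponent of $q$ is given by \eqref{e:closed}. For example, with $\mu=(4,2)$ and $\lambda=(3,3)$ we find
\[
  \begin{array}{c|ccccc}
    u & 456123 & 451623 & 415623 & 451263 & 415263\\
    \varphi(u) & 456123 & 451623 & 415623 & 451263 & 415236\\
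    \wt_\mu(\varphi(u)) & q^3t & q^2t & q^5 & qt^2 & q^3
  \end{array}
\]
and therefore
\begin{equation}\label{e:example}
  \widetilde K_{(3,3),(4,2)}(q,t)=q^5+q^3+q^3t+q^2t+qt^2 .
\end{equation}

The formula lifts to a statement about whole dual equivalence classes.

\begin{corollary}\label{cor:classes}
  In the setting of Theorem~\ref{thm:main}, there is a bijection $\psi$ of $\mathfrak{S}_n$ that preserves $\iDes$, agrees with $\varphi$ on super-standard permutations, and has the following property. Each set of permutations with prescribed $\Des_\mu$ and $\inv_\mu$ is the image under $\psi$ of a union of dual equivalence classes.
\end{corollary}

\begin{proof}
  Take $c$ as in the last proof. For each $\lambda$ and each $T\in\SYT(\lambda)$, fix the lexicographically first of the shortest sequences with $T=d_{i_r}\cdots d_{i_1}(U_\lambda)$. If $P(w)=T$, put
  \[
    u=d_{i_1}\cdots d_{i_r}(w),\qquad \theta(w)=E_{i_r}\cdots E_{i_1}(u).
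  \]
  By (R2) we have $P(u)=U_\lambda$ and $Q(u)=Q(w)$, so $u$ depends only on the dual equivalence class of $w$. By Lemma~\ref{lem:E}, $\theta$ permutes each fibre of $P$, hence preserves $\iDes$, and $\theta(w)$ has the same profile as $u$. Thus $\psi=\varphi\theta$ has the required properties.
\end{proof}

%
\section{The folding maps}
%
\label{sec:fold}

It remains to justify our departures from the statements of \cite{Ass17}. Assaf's involution $D_i^\mu$ acts as $\widetilde d_i$ if the first and last of the three cells containing $i-1,i,i+1$ attack or are vertically adjacent. It acts as $d_i$ otherwise. The orbits are the generalized dual equivalence classes, or \emph{$\mu$-classes}. If $\mu=(\mu_1,2^b,1^a)$ with $\mu_1\le3$, then $D_i^\mu$ is our $E_i$ with $c=a$.

Two kinds of folding map from \cite{Ass17} occur in the examples. The first is
\[
  \phi_j(w)=w_1\cdots w_j\,\gamma_{w_j}(w_{j+1}\cdots w_n),
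\]
which is used to pass from $(n-j,1^j)$ to $(n-j+1,1^{j-1})$. The second, $\phi_{(2,0)}$, is used to pass from $(n-2,1,1)$ to $(n-2,2)$. It first swaps the third and fourth letters if the second lies between them in value. Then, if the first letter lies between the second and third in value, it swaps those two and applies $\phi_3$.

Theorems 4.4 and 5.3 of \cite{Ass17} assert that $\phi_j$ and $\phi_{(2,0)}$, respectively, send each class of the old shape into a class of the new shape. For $\mu=(4,2)$, Corollary 5.4 of \cite{Ass17} asserts \eqref{e:main} with the bijection $\phi_{(2,0)}\phi_3\phi_4\phi_5$. (We use one fold for each row of length two, as in the worked example there. The printed subscript $b-2$ should read $b-1$.)

\begin{proposition}
  All three assertions fail.
  \begin{enumerate}
  \item Formula \eqref{e:main} is false for $\mu=(4,2)$ and $\lambda=(3,3)$ with the bijection $\phi_{(2,0)}\phi_3\phi_4\phi_5$.
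  \item The image under $\phi_{(2,0)}$ of some $(3,1,1)$-class meets two $(3,2)$-classes.
  \item The image under $\phi_2$ of some $(4,1,1)$-class meets two $(5,1)$-classes. So does the image under $\phi_2\phi_3\phi_4\phi_5$ of some dual equivalence class.
  \end{enumerate}
\end{proposition}

\begin{proof}
  (1) The permutation $415623\in\SSt(3,3)$ is fixed by $\phi_5$ and $\phi_4$. It is sent by $\phi_3$ to $415236$, and then by $\phi_{(2,0)}$ to $451236$. The last permutation has weight $t^2$, which does not occur in \eqref{e:example}.

  (2) The involution $D_2^{(3,1,1)}$ exchanges $45213$ and $45132$. Their images $42513$ and $41532$ have different values of $[w_2>w_4]$. This number is constant on $(3,2)$-classes by Lemma~\ref{lem:E}.

  (3) We claim that
  \[
    R=\{w\in\mathfrak{S}_6 : w_2<w_1<w_3\ \text{ and }\ w_2<w_6<w_3\}
  \]
  is a union of $(5,1)$-classes. For $w\in R$ we have $w_3-w_2\ge3$, so the letters $i-1,i,i+1$ do not occupy both positions $2$ and $3$. If they occupy position $1$, then $D_i^{(5,1)}$ acts as $d_i$, and can only change the comparison of position $1$ with a position $r\ge4$. If they do not, it acts as $\widetilde d_i$. A pair of positions $(2,6)$ or $(3,6)$ contained in the triple is then its outer pair, whose comparison is unchanged. In both cases the inequalities defining $R$ survive, which proves the claim.

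  Now $D_2^{(4,1,1)}$ exchanges $425613$ and $435612$, whereas
  \[
    \phi_2(425613)=425163\in R,\qquad \phi_2(435612)=435126\notin R .
  \]
  Finally, $425613$ and $435612$ are the images under $\phi_3\phi_4\phi_5$ of $425163$ and $435162$, which are exchanged by $d_2$.
\end{proof}

These examples concern particular maps. They do not contradict the following statement, which those maps were meant to establish.

\begin{conjecture}[{\cite[Conjecture 5.6]{Ass15}}, special case]
  If $\mu_2\le2$, then $\sum_{w\in C}F_{\iDes(w)}$ is Schur positive for every $\mu$-class $C$.
\end{conjecture}

For $\mu_1\le3$ this follows from Theorem~\ref{thm:fibres} and is due to Roberts \cite{Rob14}. For a single row it is proved in \cite{Ass15}. We know of no proof in general. As Theorem~\ref{thm:main} shows, the Schur expansion of $\widetilde H_\mu$ does not depend on it.

\end{document}
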